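\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Prob}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\salg}{\mathfrak F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lecx}{\leq_{\mathrm{cx}}}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Poissonian bounds for passage times]{Poissonian bounds for
  passage times\\ in arbitrary networks}
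\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Passage times in a network with independent weights from the unit
  interval have exponential moments no larger than those of the
  Poisson law with the same mean. Nothing is assumed about the graph,
  the mass of the weights at zero or the length of geodesics. This
  gives concentration at the scale of the square root of the mean for
  first-passage percolation with any bounded weights, including the
  critical model in all dimensions. The proof combines an exploration
  of the network with the comonotonic additivity of the Choquet
  integral. Finer comparisons are obtained for zero-one weights, where
  they confirm a planar case of a conjecture of Gladkov, and for
  unbounded weights with bounded mean residual life. All these
  comparisons are optimal.
\end{abstract}

\maketitle

\section{Introduction}

First-passage percolation assigns independent non-negative weights to
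the edges of a graph and studies the \emph{passage time} $T$, the
smallest total weight of a path between two given sets, see
\cite{adh17}. On $\Z^d$, Kesten \cite{kes93} bounded the variance of
$T$ by a multiple of the distance between the end-points, and
Talagrand \cite{tal95} obtained Gaussian concentration at the same
scale. The variance bound was later improved by a logarithmic factor
\cite{bks03,ben:ros08,dhs15}. These results assume that the edges of
weight zero are subcritical. The reason is that their proofs estimate
the fluctuations by the number of edges in a geodesic, and
subcriticality makes this number comparable with $T$. The constants
depend on the lattice and on the distribution of the weights.

Much less is known once the number of edges is out of control, as in
\emph{critical} first-passage percolation. In the plane, closed
circuits split the passage time into nearly independent pieces, which
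yields its order of growth and a central limit theorem
\cite{ccd86,kes:zh97,dlw17}. This device is not available if
$d\geq3$. There the passage time grows slower than any power of the
distance \cite{cha91}, but, to the best of our knowledge, even the
convergence of $T/\E T$ to one has not been established. On a general
graph, Aldous \cite{ald16} bounded the variance in terms of the mean
for exponentially distributed weights, using their lack of memory. For
zero-one weights, the inequality of van den Berg and Kesten
\cite{bk85} shows that the tail of $T$ is submultiplicative, which
permits fluctuations as large as the mean. Its recent quantitative
forms \cite{tes26} are expressed through influences of single edges.
This leaves open the problem of whether bounded weights alone force
$T$ to be concentrated in terms of its mean. The present paper solves
this problem with optimal constants.

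Section~\ref{sec:prelim} describes the networks under consideration
and recalls the required facts about Choquet integrals and the convex
order. We define passage times as \emph{Choquet integrals of arrival
  times}, so that hitting times of sets, flooding times and averaged
distances are handled at once.

Section~\ref{sec:exploration} introduces an \emph{exploration} of the
network. After each step we consider the time that would be saved if
all explored edges were free. The saving depends on the unexplored
weights, and it may be large. Nevertheless, the comonotonic additivity
of the Choquet integral confines it to an interval of unit length that
is known before the step is made.

The main result is derived from this observation in
Section~\ref{sec:moments}. It states that
\begin{align}
  \label{eq:main-intro}
  \log \E e^{\theta T}\leq (e^\theta-1)\,\E T,\qquad \theta\in\R,
\end{align}
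on every graph and for all independent weights with values in $[0,1]$.
In particular, $\Var T\leq \E T$. If the graph is a single path, this
is the classical estimate behind the Chernoff bounds for sums
\cite{hoe63}. The same estimate holds for self-bounding functions
\cite{blm00}, but passage times do not belong to that class. As a
consequence, we obtain a \emph{strong law of large numbers} for
passage times on every infinite locally finite graph. For a fixed
subcritical distribution on $\Z^d$ and distant end-points, the
variance bounds of \cite{bks03,ben:ros08,dhs15} remain stronger. The
point of \eqref{eq:main-intro} is that it has no hypotheses to
degenerate at or near criticality.

Section~\ref{sec:zero-one} deals with \emph{zero-one weights}. If
$\lambda_k$ is the mean of the Poisson variable that is at least $k$
with the same probability as $T$, then $\lambda_k$ turns out to be
non-increasing in $k$. Gladkov \cite{gla24} conjectured this property
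for the number of edge-disjoint open paths in bond percolation. Our
result proves it for the number of disjoint closed cutsets in every
graph, and so for paths if the graph is planar and the terminals lie
on a common face. The conjecture for paths in other graphs is not
settled here.

Section~\ref{sec:unbounded} treats \emph{unbounded weights} with
bounded mean residual life. In this case $T$ is dominated in the
convex order by a compound Poisson variable with exponential jumps.
Finally, Section~\ref{sec:examples} collects \emph{examples}. They
show that the three comparisons cannot be improved, and include
critical lattice models and travel times in the Boolean model.

\section{Networks, Choquet integrals and the convex order}
\label{sec:prelim}

Throughout, $N_\lambda$ is a Poisson random variable with mean
$\lambda$, the minimum is denoted by $\wedge$, and $x_+=\max(x,0)$.\\

\paragraph{\textbf{\upshape Networks.}}

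Consider a finite directed graph with vertex set $V$, where multiple
edges are allowed. Each edge $e$ leads from its tail to its head and
carries a random weight $W_e\in[0,1]$. The time of a path is the sum
of the weights of its edges. The graph is called a \emph{network} if
its edges are partitioned into non-empty \emph{bundles}
$E_1,\dots,E_n$ with the following properties.
\begin{enumerate}[(N1)]
\item The random vectors $(W_e)_{e\in E_i}$, $i=1,\dots,n$, are
  independent.
\item If $e,e'\in E_i$, then the tail of $e$ is joined to the head of
  $e'$ by a (possibly empty) path in $E_i$ of time at most one.
\end{enumerate}
Directed bond models arise if each bundle is a single edge. An
undirected edge is a bundle of two opposite edges with the same
weight. Site models are obtained by bundling all edges with a common
tail.

Fix a set of \emph{sources} $A\subset V$ from which every vertex can
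be reached. For $C\supset A$, the \emph{arrival time} $\tau^C(v)$ is
the smallest time of a path from $C$ to $v$, and we write
$\tau=\tau^A$. Since a path can be started at its last vertex in $C$,
the function $\tau^C$ does not depend on the weights of edges with
heads in $C$.\\

\paragraph{\textbf{\upshape Choquet integrals and passage times.}}

A \emph{normalised capacity} is a non-decreasing function $\phi$ on
the subsets of $V$ with $\phi(\emptyset)=0$ and $\phi(V)=1$. The
\emph{Choquet integral} of $f:V\to[0,\infty)$ is
\begin{align*}
  \int f\,d\phi=\int_0^\infty \phi(\{f>t\})\,dt .
\end{align*}
It is monotone in $f$, and adding a non-negative constant to $f$ adds
the same constant to the integral. It is also additive on comonotonic
functions, see \cite{den94}. Only the following instance of this
property is needed.

\begin{lemma}
  \label{lemma:comonotonic}
  Let $f,g:V\to[0,\infty)$ and $r<\infty$. If $f\leq r$ on $V$ and
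  $f=r$ on $\{g>0\}$, then $\int(f+g)\,d\phi=\int f\,d\phi+\int
  g\,d\phi$.
\end{lemma}
\begin{proof}
  The set $\{f+g>t\}$ equals $\{f>t\}$ for $t<r$ and $\{g>t-r\}$ for
  $t\geq r$.
\end{proof}

The \emph{passage time} associated with $\phi$ is defined by
\begin{align}
  \label{eq:T}
  T=\int\tau\,d\phi .
\end{align}
For a non-empty $B\subset V$, the capacity $\phi(C)=\ind_{B\subset C}$
yields the usual passage time
\begin{align*}
  T(A,B)=\inf_{v\in B}\tau(v).
\end{align*}
The capacity $\phi(C)=\ind_{B\cap C\neq\emptyset}$ yields the
\emph{flooding time} $\max_{v\in B}\tau(v)$, and probability measures
yield averages of arrival times.\\

\paragraph{\textbf{\upshape Infinite networks.}}

An infinite network has countably many finite bundles satisfying (N1)
and (N2). In this case we consider only $T=T(A,B)$, assuming that some
path joins $A$ to $B$. Keep the first $n$ bundles and delete the
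vertices that cannot be reached from $A$, together with the incident
edges. The result is a finite network. For all large $n$, its passage
time is bounded by the number of edges in a fixed path from $A$ to
$B$, and it decreases to $T$ as $n\to\infty$. Therefore,
Theorems~\ref{thr:main} and~\ref{thr:zero-one} below extend from
finite to infinite networks by bounded convergence.\\

\paragraph{\textbf{\upshape Convex order.}}

For integrable random variables, $X\lecx Y$ means that $\E f(X)\leq\E
f(Y)$ for all convex functions $f$. Equivalently, $\E X=\E Y$ and
\begin{align}
  \label{eq:stop-loss}
  \E(X-a)_+\leq \E(Y-a)_+
\end{align}
for all real $a$, see \cite[Ch.~3]{sh:sh07}. If $X$ and $Y$ take
non-negative integer values and have the same mean, it suffices to
check \eqref{eq:stop-loss} for $a=1,2,\dots$ The convex order is
preserved by mixing, by adding an independent summand, and by weak
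limits of non-negative random variables whose means converge to the
means of the limits.

\section{Exploration of a network}
\label{sec:exploration}

\paragraph{\textbf{\upshape The order of bundles.}}

We reveal the bundles of a finite network one by one, in the order in
which they are reached from $A$, as in Dijkstra's algorithm
\cite{dij59}. Assume that $k$ bundles have been revealed, and call
their edges \emph{explored}. Let $\tau_k(v)$ be the smallest time of a
path from $A$ to $v$ that consists of explored edges, with
$\tau_k(v)=\infty$ if there is no such path. Put
\begin{align*}
  r_k=\min\{\tau_k(u):\; u \text{ is the tail of an unexplored edge}\},
\end{align*}
so that $r_n=\infty$. If $k<n$, then $r_k$ is finite, as is seen by
following a path from $A$ up to its first unexplored edge. Among the
unexplored bundles containing an edge whose tail attains the minimum,
the one with the smallest index is revealed next.

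Denote by $\salg_k$ the $\sigma$-algebra generated by the indices and
the weights of the first $k$ revealed bundles. Let $A_k$ be the union
of $A$ and the heads of all edges in these bundles. Then $\tau_k$,
$r_k$ and $A_{k+1}$ are $\salg_k$-measurable, $\tau_k=\infty$ outside
$A_k$, and $A=A_0\subset\dots\subset A_n=V$.

\begin{lemma}
  \label{lemma:sandwich}
  At every vertex,
  \begin{align}
    \label{eq:lower}
    \tau&\geq (\tau_k\wedge r_k)+\tau^{A_k}, && k=0,\dots,n,\\
    \label{eq:upper}
    \tau&\leq (\tau_k\wedge r_k)+\tau^{A_{k+1}}+1, && k=0,\dots,n-1.
  \end{align}
\end{lemma}
\begin{proof}
  Take an optimal path from $A$ to $v$. If all its edges are explored
  after $k$ steps, then $\tau(v)=\tau_k(v)$ and $v\in A_k$, so that
  \eqref{eq:lower} holds. Otherwise, the tail $u$ of its first
  unexplored edge belongs to $A_k$. The part of the path before $u$
  takes time at least $r_k$, and the remaining part takes time at
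  least $\tau^{A_k}(v)$. This proves \eqref{eq:lower}.

  Since $\tau_k\wedge r_k\leq\tau\leq\tau_k$, the number $r_k$ is also
  the minimum of $\tau$ over the tails of unexplored edges. Hence,
  $r_k$ is non-decreasing in $k$. By (N2), all heads of the bundle
  revealed at step $j+1$ are reached by time $r_j+1$. Thus,
  $\tau\leq r_k+1$ on $A_{k+1}$, and consequently
  $\tau\leq r_k+1+\tau^{A_{k+1}}$ on $V$. Together with
  $\tau\leq\tau_k$, this implies \eqref{eq:upper}.
\end{proof}

\paragraph{\textbf{\upshape Remaining time and saving.}}

For a normalised capacity $\phi$, define
\begin{align*}
  R_k=\int\tau^{A_k}\,d\phi,\qquad
  a_k=\int(\tau_k\wedge r_k)\,d\phi .
\end{align*}
We call $R_k$ the \emph{remaining time} and $T-R_k$ the \emph{saving}
after $k$ steps. Note that $a_k$ is $\salg_k$-measurable.

\begin{proposition}
  \label{prop:saving}
  The remaining times have the following properties.
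  \begin{enumerate}[(i)]
  \item $T=R_0\geq R_1\geq\dots\geq R_n=0$.
  \item $T-R_k\geq a_k$ for $k\leq n$, and
    $a_k\leq T-R_{k+1}\leq a_k+1$ for $k<n$.
  \item Given $\salg_k$, the conditional distribution of $R_k$ is the
    unconditional distribution of $\int\tau^C d\phi$, taken at
    $C=A_k$. In particular, it is $\salg_{k-1}$-measurable for
    $k\geq1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Statement (i) holds, since the sets $A_k$ increase from $A$ to $V$.

  Let $k<n$. The functions $\tau^{A_k}$ and $\tau^{A_{k+1}}$ vanish on
  $A_k$, while $\tau_k\wedge r_k$ equals $r_k$ outside $A_k$. By
  Lemma~\ref{lemma:comonotonic}, the Choquet integrals of the
  right-hand sides of \eqref{eq:lower} and \eqref{eq:upper} are
  $a_k+R_k$ and $a_k+R_{k+1}+1$. In view of (i) and the equality
  $a_n=T$, this yields (ii).

  Each bundle is chosen on the basis of the weights revealed before
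  it. By (N1), given $\salg_k$, the unexplored bundles have their
  original joint distribution. All explored edges have their heads in
  $A_k$, so their weights do not affect $\tau^{A_k}$, and (iii)
  follows.
\end{proof}

\begin{remark}
  For exponentially distributed weights, the set of reached vertices
  is a Markov chain along which the expected time to the target
  decreases. This is the basis of the variance bound in \cite{ald16}.
  For other distributions the expected time to the target can
  increase, because edges that have been entered may take longer than
  fresh ones. Moving the sources to the heads of these edges restores
  the monotonicity, and Proposition~\ref{prop:saving}(ii) controls the
  resulting error.
\end{remark}

\section{Exponential moments}
\label{sec:moments}

\paragraph{\textbf{\upshape A supermartingale.}}

The next result isolates the probabilistic part of the argument.

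\begin{proposition}
  \label{prop:abstract}
  Let $\salg_0\subset\dots\subset\salg_n$ be a filtration with trivial
  $\salg_0$, and let $T$ be a bounded $\salg_n$-measurable random
  variable. Assume that $0=S_0\leq S_1\leq\dots\leq S_n=T$ are random
  variables, not necessarily adapted, such that, for $k=1,\dots,n$,
  \begin{enumerate}[(i)]
  \item $a_{k-1}\leq S_k\leq a_{k-1}+1$ for an
    $\salg_{k-1}$-measurable $a_{k-1}\geq0$;
  \item $\rho_k=\E[T-S_k\,|\,\salg_k]$ is $\salg_{k-1}$-measurable.
  \end{enumerate}
  Then $\log\E e^{\theta T}\leq(e^\theta-1)\E T$ for all
  $\theta\in\R$.
\end{proposition}
\begin{proof}
  Put $c=e^\theta-1>-1$ and $g(u)=\log(1+cu)$ for $u\in[0,1]$. Then
  $g(0)=0$, $g(1)=\theta$, and
  \begin{align}
    \label{eq:g-prime}
    g'(u)=\frac{c}{1+cu}\leq c
  \end{align}
  for either sign of $c$. Using regular conditional distributions,
  define
  \begin{align*}
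    \pi_k(x)=\Prob{S_k>x\,|\,\salg_k},\qquad
    \bar\pi_k(x)=\Prob{S_k>x\,|\,\salg_{k-1}},\qquad x\geq0.
  \end{align*}
  Let $\rho_0=\E T$ and
  \begin{align*}
    M_k=\exp\bigg\{c\rho_k+\int_0^\infty g(\pi_k(x))\,dx\bigg\},
    \qquad k=0,\dots,n.
  \end{align*}
  Then $M_0=e^{c\E T}$. Since $\rho_n=0$ and $\pi_n(x)=\ind_{T>x}$, we
  have $M_n=e^{\theta T}$. Thus, it suffices to show that $M_k$ is a
  supermartingale.

  Fix $k\geq1$ and denote by $\bar M_k$ the expression obtained from
  $M_k$ by replacing $\pi_k$ with $\bar\pi_k$. By (ii), $\bar M_k$ is
  $\salg_{k-1}$-measurable. By (i), both $\pi_k$ and $\bar\pi_k$ equal
  one to the left of the interval $I=[a_{k-1},a_{k-1}+1]$ and vanish
  to the right of it. Since $I$ has length one, Jensen's inequality
  gives
  \begin{align*}
    \frac{M_k}{\bar M_k}
    =\exp\bigg\{\int_I\log\frac{1+c\pi_k(x)}{1+c\bar\pi_k(x)}\,dx\bigg\}
    \leq\int_I\frac{1+c\pi_k(x)}{1+c\bar\pi_k(x)}\,dx .
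  \end{align*}
  The interval $I$ is $\salg_{k-1}$-measurable and
  $\E[\pi_k(x)\,|\,\salg_{k-1}]=\bar\pi_k(x)$, so the right-hand side
  has conditional expectation one. Hence,
  $\E[M_k\,|\,\salg_{k-1}]\leq\bar M_k$.

  It remains to compare $\bar M_k$ with $M_{k-1}$. The inequality
  $S_k\geq S_{k-1}$ implies that $\bar\pi_k\geq\pi_{k-1}$, and (ii)
  yields
  \begin{align*}
    \int_0^\infty(\bar\pi_k(x)-\pi_{k-1}(x))\,dx
    =\E[S_k-S_{k-1}\,|\,\salg_{k-1}]=\rho_{k-1}-\rho_k .
  \end{align*}
  By \eqref{eq:g-prime},
  \begin{align*}
    \int_0^\infty g(\bar\pi_k(x))\,dx
    \leq\int_0^\infty g(\pi_{k-1}(x))\,dx+c(\rho_{k-1}-\rho_k),
  \end{align*}
  which means that $\bar M_k\leq M_{k-1}$.
\end{proof}

\paragraph{\textbf{\upshape Concentration of passage times.}}

\begin{theorem}
  \label{thr:main}
  The passage time $T$ in any network satisfies
  \begin{align}
    \label{eq:main}
    \log\E e^{\theta T}\leq(e^\theta-1)\,\E T,\qquad\theta\in\R .
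  \end{align}
\end{theorem}
\begin{proof}
  It suffices to consider a finite network. By
  Proposition~\ref{prop:saving}, the savings $S_k=T-R_k$ satisfy the
  assumptions of Proposition~\ref{prop:abstract}.
\end{proof}

\begin{corollary}
  \label{cor:tails}
  Let $m=\E T$. Then $\Var T\leq m$ and $\Prob{T=0}\leq e^{-m}$.
  Furthermore, if $m>0$, then, for all $t>0$,
  \begin{align}
    \label{eq:tails}
    \Prob{T\geq m+t}\leq\exp\Big\{-\frac{t^2}{2m+2t/3}\Big\},\qquad
    \Prob{T\leq m-t}\leq\exp\Big\{-\frac{t^2}{2m}\Big\}.
  \end{align}
\end{corollary}
\begin{proof}
  The first two bounds follow by expanding \eqref{eq:main} at
  $\theta=0$ and by letting $\theta\to-\infty$. The right-hand side of
  \eqref{eq:main} equals $\log\E e^{\theta N_m}$, so the Chernoff
  bounds for the Poisson distribution apply to $T$. They imply
  \eqref{eq:tails}, see \cite[Ch.~2]{blm13}.
\end{proof}

\begin{remark}
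  Theorem~\ref{thr:main} is not covered by the inequality for
  self-bounding functions from \cite{blm00}. That inequality requires
  the total decrease achievable by changing one variable at a time to
  be at most the value of the function. If the network consists of $n$
  parallel edges, all of weight one, then $T=1$, while this total
  decrease is $n$.\\
\end{remark}

\paragraph{\textbf{\upshape Strong law of large numbers.}}

Consider an infinite connected locally finite graph with independent
edge weights from $[0,1]$, which need not be identically distributed.
Let $T_n$ be the passage time from a fixed vertex to the set of
vertices at graph distance $n$ from it, and put $m_n=\E T_n$. Both
sequences are non-decreasing.

\begin{corollary}
  \label{cor:slln}
  Exactly one of the following cases occurs.
  \begin{enumerate}[(i)]
  \item The sequence $m_n$ is bounded, and $T_\infty=\lim T_n$
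    satisfies \eqref{eq:main}. In particular, $T_\infty$ has finite
    exponential moments of all orders.
  \item The sequence $m_n$ is unbounded, and
    \begin{align*}
      \limsup_{n\to\infty}\frac{|T_n-m_n|}{\sqrt{2m_n\log m_n}}\leq1
      \qquad\text{a.s.}
    \end{align*}
    In particular, $T_n/\E T_n\to1$ almost surely.
  \end{enumerate}
\end{corollary}
\begin{proof}
  If $m_n$ is bounded, pass to the monotone limit in \eqref{eq:main}.
  Otherwise, the sets $I_j=\{n:\;j\leq m_n<j+1\}$, $j\geq2$, are
  finite intervals. Fix $\eps>0$ and let
  $t_j=\sqrt{(2+\eps)j\log j}$. By \eqref{eq:tails}, for $n\in I_j$,
  \begin{align*}
    \Prob{|T_n-m_n|\geq t_j}
    \leq2\exp\Big\{-\frac{t_j^2}{2(j+1)+2t_j/3}\Big\},
  \end{align*}
  and the right-hand side is summable over $j$. Apply the
  Borel--Cantelli lemma to the first and the last element of each
  non-empty $I_j$. By the monotonicity of $T_n$, almost surely
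  $|T_n-m_n|\leq t_j+1$ for all sufficiently large $j$ and all
  $n\in I_j$. Finally, let $\eps\downarrow0$.
\end{proof}

\section{Zero-one weights}
\label{sec:zero-one}

\paragraph{\textbf{\upshape Poisson parameters.}}

In this section the weights and the capacity $\phi$ take only the
values $0$ and $1$, so that all passage times are integers. For
$k\geq0$, let
\begin{align*}
  p_k(\lambda)=e^{-\lambda}\frac{\lambda^k}{k!},\qquad
  F_k(\lambda)=\Prob{N_\lambda\leq k},\qquad F_k(\infty)=0,
\end{align*}
and put $F_{-1}=0$. Since $F_k'=-p_k$, the function $F_k$ is a
decreasing bijection from $[0,\infty]$ onto $[0,1]$. The
\emph{Poisson parameters} $\lambda_k\in[0,\infty]$ of $T$ are defined
by
\begin{align}
  \label{eq:lambda}
  \Prob{T\leq k-1}=F_{k-1}(\lambda_k),\qquad k\geq1.
\end{align}
They do not depend on $k$ if $T$ has a Poisson distribution.

For $k\geq1$, define the increasing bijection $\psi_k$ of $[0,1]$ by
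$\psi_k(F_{k-1}(\lambda))=F_k(\lambda)$. Then
\begin{align}
  \label{eq:psi-prime}
  \psi_k'(F_{k-1}(\lambda))=\frac{p_k(\lambda)}{p_{k-1}(\lambda)}
  =\frac{\lambda}{k},
\end{align}
where the one-sided derivative at $1$ is zero. Hence, $\psi_k$ is
concave.

\begin{theorem}
  \label{thr:zero-one}
  The Poisson parameters of the passage time in any network with
  zero-one weights satisfy $\lambda_1\geq\lambda_2\geq\cdots$.
\end{theorem}
\begin{proof}
  The inequality $\lambda_k\geq\lambda_{k+1}$ is equivalent to
  \begin{align}
    \label{eq:psi-ineq}
    \Prob{T\leq k}\geq\psi_k(\Prob{T\leq k-1}).
  \end{align}
  We prove it by induction on $k\geq1$, simultaneously for all finite
  networks and all sets of sources. Assume that the network has at
  least one edge and that $\Prob{T\leq k-1}>0$, since otherwise there
  is nothing to prove.

  \textsl{A submartingale.} In the exploration from
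  Section~\ref{sec:exploration}, put
  \begin{align*}
    X_j=\Prob{T\leq k-1\,|\,\salg_j},\qquad
    s_j=\Prob{R_j\leq k-1\,|\,\salg_j}.
  \end{align*}
  Then $X_j$ is a martingale, $X_j\leq s_j$, and $X_0=s_0>0$. By
  Proposition~\ref{prop:saving}(iii), $s_j$ is a non-decreasing
  function of the set $A_j$. Thus, $s_{j+1}$ is $\salg_j$-measurable
  and $s_{j+1}\geq s_j$. Let
  \begin{align*}
    L_s(x)=\psi_k(s)+\psi_k'(s)(x-s)
  \end{align*}
  be the tangent to $\psi_k$ at $s\in(0,1]$. If $x\leq s\leq s'$, then
  $L_{s'}(x)\geq L_s(x)$, because $L_{s'}(s)\geq\psi_k(s)=L_s(s)$ and
  the slope of $L_{s'}$ is at most that of $L_s$. Therefore, the
  bounded process $Y_j=L_{s_j}(X_j)$ satisfies
  \begin{align*}
    \E[Y_{j+1}\,|\,\salg_j]=L_{s_{j+1}}(X_j)\geq Y_j .
  \end{align*}

  \textsl{Stopping.} Let $\sigma$ be the first $j$ with $r_j\geq1$. It
  is a stopping time and $1\leq\sigma\leq n$. Since $r_{\sigma-1}=0$,
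  we have $a_{\sigma-1}=0$, and so $T\leq R_\sigma+1$ by
  Proposition~\ref{prop:saving}(ii). We distinguish two cases
  according to the $\salg_\sigma$-measurable value of
  $\phi(\{\tau_\sigma>0\})$.

  If this value is zero, then $T=0$, because $\tau\leq\tau_\sigma$. In
  this case $X_\sigma=s_\sigma=1$ and
  $Y_\sigma=1=\Prob{T\leq k\,|\,\salg_\sigma}$.

  If this value is one, then
  $a_\sigma\geq\int(\tau_\sigma\wedge1)\,d\phi=1$, so that
  $T=R_\sigma+1$ by Proposition~\ref{prop:saving}(ii). Hence,
  \begin{align*}
    s_\sigma=\Prob{T\leq k\,|\,\salg_\sigma},\qquad
    X_\sigma=\Prob{R_\sigma\leq k-2\,|\,\salg_\sigma}.
  \end{align*}
  Choose $\lambda<\infty$ with $s_\sigma=F_{k-1}(\lambda)$. Then
  $X_\sigma\leq F_{k-2}(\lambda)$. Indeed, both sides vanish if $k=1$.
  If $k\geq2$, the induction hypothesis for the sources $A_\sigma$
  gives $\psi_{k-1}(X_\sigma)\leq s_\sigma
  =\psi_{k-1}(F_{k-2}(\lambda))$. Now \eqref{eq:psi-prime} yields
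  \begin{align*}
    Y_\sigma\leq F_k(\lambda)-\frac{\lambda}{k}\,p_{k-1}(\lambda)
    =F_{k-1}(\lambda)=\Prob{T\leq k\,|\,\salg_\sigma}.
  \end{align*}

  By optional stopping, $\psi_k(X_0)=Y_0\leq\E Y_\sigma\leq
  \Prob{T\leq k}$, which is \eqref{eq:psi-ineq}.
\end{proof}

\begin{remark}
  The process $Y_j$ is modelled on the martingales of Az\'ema and Yor
  \cite{az:yor79}, with the predictable bound $s_j$ in place of the
  running maximum of $X_j$.
\end{remark}

Thus, a single probability determines the bounds on both tails of $T$.
If $\lambda_k<\infty$, then $\Prob{T\geq l}\leq
\Prob{N_{\lambda_k}\geq l}$ for $l\geq k$, and the opposite inequality
holds for $l\leq k$.

\begin{corollary}
  \label{cor:poisson}
  For zero-one weights, $T\lecx N_m$ with $m=\E T$. If
  $\Prob{T=0}>0$, then $T$ is stochastically dominated by a Poisson
  random variable with mean $-\log\Prob{T=0}$.
\end{corollary}
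\begin{proof}
  The difference $d_k=\Prob{T\geq k}-\Prob{N_m\geq k}$ has the sign of
  $\lambda_k-m$. By Theorem~\ref{thr:zero-one}, no positive $d_k$
  follows a negative one. Since $\sum_{k\geq1}d_k=0$, we obtain
  $\sum_{k>a}d_k\leq0$ for all $a\geq1$, which is
  \eqref{eq:stop-loss}. The second statement follows from
  $\lambda_k\leq\lambda_1=-\log\Prob{T=0}$.
\end{proof}

\paragraph{\textbf{\upshape Disjoint cutsets and paths.}}

Call an edge of an undirected graph closed if its weight is one. Then
$T(A,B)$ is the largest number of disjoint closed cutsets separating
$A$ from $B$. Indeed, each path meets all these cutsets, and the edge
boundaries of the sets $\{\tau\leq j\}$, $0\leq j<T(A,B)$, are disjoint
closed cutsets. Corollary~\ref{cor:poisson} therefore replaces the
geometric bound $\Prob{T\geq k}\leq\Prob{T\geq1}^k$ from \cite{bk85}
with a Poissonian one. Planar duality transfers the result to paths,
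and gives the following case of the conjecture in \cite{gla24}.

\begin{corollary}
  \label{cor:gladkov}
  Let $u$ and $v$ be distinct vertices on a common face of a finite
  connected plane graph, whose edges are open independently with
  arbitrary probabilities. Then the largest number of edge-disjoint
  open paths from $u$ to $v$ has non-increasing Poisson parameters.
\end{corollary}
\begin{proof}
  Split the common face into two faces by an auxiliary edge $uv$. The
  minimal cuts between $u$ and $v$ correspond to the dual paths that
  join these two faces and do not cross the auxiliary edge, see
  \cite{has81}. Give a dual edge the weight one if it crosses an open
  edge, and zero otherwise. By Menger's theorem, the number of paths
  in question is the passage time between the two faces, and
  Theorem~\ref{thr:zero-one} applies.
\end{proof}

\section{Unbounded weights}
\label{sec:unbounded}

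\paragraph{\textbf{\upshape Mean residual life.}}

Consider now a countable graph, directed or not, with independent edge
weights from $[0,\infty)$. Fix a target set $B$ that can be reached
from $A$, and write $T(C)=T(C,B)$ for $C\supset A$. The boundedness of
the weights is replaced by the condition
\begin{align}
  \label{eq:mrl}
  \E[W_e-t\,|\,W_e>t]\leq b
\end{align}
for a constant $b>0$, all edges $e$ and all $t\geq0$ with
$\Prob{W_e>t}>0$. It allows for arbitrary atoms at zero and implies
that $\E W_e\leq b$.

\begin{theorem}
  \label{thr:mrl}
  Assume \eqref{eq:mrl} and let $m=\E T(A)$. Then
  \begin{align}
    \label{eq:compound}
    T(A)\lecx b\sum_{j=1}^{N_{m/b}}\eta_j,
  \end{align}
  where $\eta_1,\eta_2,\dots$ are standard exponential random
  variables, independent of each other and of $N_{m/b}$.
\end{theorem}

The proof starts with integer weights and is completed at the end of
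the section.\\

\paragraph{\textbf{\upshape Integer weights.}}

Fix $b\geq1$ and put $q=1-1/b$. Let $\xi$ be geometric on
$\{1,2,\dots\}$ with mean $b$, so that $\E(\xi-a)_+=bq^a$ for integers
$a\geq0$. For $\rho\geq0$, denote by $Z(\rho)$ the sum of $N_{\rho/b}$
independent copies of $\xi$. For $0\leq D\leq b$, let $Y(D)$ equal
$\xi$ with probability $D/b$ and zero otherwise. Then $\E
Z(\rho)=\rho$ and $\E Y(D)=D$, and the distribution of $Y(D)$ is an
affine function of $D$. All summands below are independent.

\begin{lemma}
  \label{lemma:YZ}
  Let $D,\delta\geq0$.
  \begin{enumerate}[(i)]
  \item If $D+\delta\leq b$, then $Y(D+\delta)\lecx Y(D)+Z(\delta)$.
  \item If $D+1\leq b$, then $1+Y(D)\lecx Y(D+1)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In both statements the means agree. Let $a\geq1$ be an integer. The
  function $x\mapsto(x-a)_+$ is superadditive on $[0,\infty)$, whence
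  \begin{align*}
    \E(Y(D)+Z(\delta)-a)_+\geq Dq^a+\delta q^a=\E(Y(D+\delta)-a)_+ .
  \end{align*}
  For (ii), note that $D+1\leq b$ is equivalent to $D\leq(D+1)q$, and
  so
  \begin{align*}
    \E(1+Y(D)-a)_+=Dq^{a-1}\leq(D+1)q^a=\E(Y(D+1)-a)_+ .
  \end{align*}
\end{proof}

Denote by $\partial A$ the set of edges leading from $A$ to its
complement, and by $\bar A$ the union of $A$ and the end-points of
these edges.

\begin{proposition}
  \label{prop:integer}
  Assume that the graph is finite, and that the weights are bounded,
  take integer values and satisfy \eqref{eq:mrl} for integers
  $t\geq0$. For $A\subset C\subset\bar A$, put $\rho=\E T(C)$ and
  $D=\E T(A)-\rho$. Then $0\leq D\leq b$ and
  \begin{align}
    \label{eq:integer}
    T(A)\lecx Z(\rho)+Y(D).
  \end{align}
\end{proposition}
\begin{proof}
  Among the optimal paths from $C$ to $B$ that do not return to $C$,
  choose the first one in a fixed order. This choice does not depend
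  on the weights of edges with both end-points in $C$. If the path
  starts outside $A$, extend it backwards by the first edge leading
  from $A$ to its starting point. Given the path, the added edge has
  mean weight at most $b$. Thus, $0\leq D\leq b$.

  We prove \eqref{eq:integer} by induction on the number of vertices
  outside $A$ plus the sum of the essential suprema of all weights. If
  $A\cap B\neq\emptyset$, both sides vanish. Assume that
  $A\cap B=\emptyset$, so that $\partial A\neq\emptyset$.

  Replacing $C$ with $\bar A$ decreases $\rho$ by some $\delta\geq0$
  and increases $D$ by $\delta$, where $D+\delta\leq b$ by the first
  part of the proof. Since $Z(\rho)$ is distributed as
  $Z(\rho-\delta)+Z(\delta)$, Lemma~\ref{lemma:YZ}(i) shows that it
  suffices to consider $C=\bar A$.

  Condition on the set $O$ of edges from $\partial A$ that have weight
  zero. The weights remain independent and satisfy the assumptions,
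  and the distribution of $T(\bar A)$ is unchanged. Let
  $D_O=\E[T(A)\,|\,O]-\rho$. By the first part of the proof,
  $0\leq D_O\leq b$. We claim that, conditionally on $O$,
  \begin{align}
    \label{eq:conditional}
    T(A)\lecx Z(\rho)+Y(D_O).
  \end{align}

  If $O\neq\emptyset$, let $A'$ be the union of $A$ and the end-points
  of the edges from $O$. Then $T(A)=T(A')$, and
  $A\subsetneq A'\subset\bar A\subset\overline{A'}$. The induction
  hypothesis for the sources $A'$ and $C=\bar A$ gives
  \eqref{eq:conditional}.

  If $O=\emptyset$, subtract one from the weights of all edges in
  $\partial A$. The new weights satisfy the assumptions, and
  $T(\bar A)$ is not affected. A path from $A$ to $B$ that does not
  return to $A$ contains exactly one edge from $\partial A$. Hence,
  the new passage time from $A$ is $T(A)-1$. By the induction
  hypothesis and Lemma~\ref{lemma:YZ}(ii),
  \begin{align*}
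    T(A)\lecx Z(\rho)+1+Y(D_O-1)\lecx Z(\rho)+Y(D_O).
  \end{align*}

  Finally, average \eqref{eq:conditional} over $O$. Since $\E D_O=D$,
  the mixture of the distributions of $Y(D_O)$ is the distribution of
  $Y(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:mrl}]
  First let the graph be finite. For an integer $l\geq1$, the weights
  $W_e^{(l)}=\lceil l(W_e\wedge l)\rceil$ satisfy the assumptions of
  Proposition~\ref{prop:integer} with $b$ replaced by $lb+1$. Indeed,
  for an integer $t\geq0$, the event $\{W_e^{(l)}>t\}$ is either empty
  or equals $\{W_e>t/l\}$, and $W_e^{(l)}\leq lW_e+1$. Letting $C=A$,
  we see that the corresponding passage time satisfies
  $T^{(l)}\lecx Z(\E T^{(l)})$, where the jumps of $Z$ have mean
  $lb+1$.

  As $l\to\infty$, we have $T^{(l)}/l\to T(A)$ in $L^1$. Furthermore,
  $Z(\E T^{(l)})/l$ converges in distribution to the right-hand side
  of \eqref{eq:compound}, and its mean converges to $m$. This proves
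  \eqref{eq:compound} for finite graphs. In a countable graph, $T(A)$
  is the decreasing limit of integrable passage times in finite
  subgraphs, and we pass to the limit once more.
\end{proof}

\begin{corollary}
  \label{cor:mrl}
  Under \eqref{eq:mrl}, the passage time $T=T(A)$ satisfies
  $\Var T\leq2b\,\E T$ and
  \begin{align*}
    \Prob{\big|\sqrt T-\sqrt{\E T}\big|\geq t}\leq2e^{-t^2/b},
    \qquad t\geq0.
  \end{align*}
\end{corollary}
\begin{proof}
  Assume that $m=\E T>0$. The right-hand side of \eqref{eq:compound}
  has variance $2bm$, and \eqref{eq:compound} yields
  $\log\E e^{\theta T}\leq\theta m/(1-b\theta)$ for $\theta<1/b$.
  Markov's inequality with $1-b\theta=\sqrt{m/x}$ bounds
  $\Prob{T\geq x}$ for $x\geq m$ and $\Prob{T\leq x}$ for $0<x\leq m$
  by $\exp\{-(\sqrt x-\sqrt m)^2/b\}$. The case $x=0$ follows by
  letting $x\downarrow0$.
\end{proof}

\section{Examples}
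\label{sec:examples}

\begin{example}[Edges in series]
  Let the network be a path of $n$ edges, whose weights equal one with
  probability $m/n$ and zero otherwise. Then $\E T=m$, and $T$
  converges in distribution to $N_m$ as $n\to\infty$. In the limit,
  \eqref{eq:main} and the inequalities of Theorem~\ref{thr:zero-one}
  become equalities. If instead each weight is exponential with mean
  $b$ with probability $m/(bn)$ and zero otherwise, then
  \eqref{eq:mrl} holds and $T$ converges to the right-hand side of
  \eqref{eq:compound}. Thus, in all three theorems the extremal
  networks are long paths.
\end{example}

\begin{example}[Other minimisation problems]
  A passage time is a minimum of sums of independent weights, but this
  alone does not imply \eqref{eq:main}. Take $2n$ independent weights
  that equal $0$ or $1$ with equal probabilities, and let $U$ be the
  minimal total weight of a subset of size $n$. Then $U=(S-n)_+$,
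  where $S$ is the sum of all weights. By the central limit theorem,
  $\E U$ is of order $\sqrt n$, while $\Var U$ is of order $n$.
\end{example}

\begin{example}[Critical first-passage percolation]
  Equip $\Z^d$, $d\geq2$, with i.i.d.\ weights from $[0,1]$ that
  vanish with the critical probability of bond percolation. Then
  $\Var T(A,B)\leq\E T(A,B)$, and \eqref{eq:tails} holds, for all
  non-empty sets $A$ and $B$. The same is true for every other
  distribution on $[0,1]$, so these bounds are uniform over the whole
  near-critical regime.

  Both cases of Corollary~\ref{cor:slln} occur for critical weights on
  $\Z^2$, see \cite{dlw17}. For zero-one weights in any dimension,
  $T_\infty$ is finite exactly when the edges of weight zero contain
  an infinite cluster. In the absence of such a cluster,
  \begin{align*}
    T_n=\E T_n+O\big(\sqrt{\E T_n\log\E T_n}\big)\qquad\text{a.s.}
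  \end{align*}
  For the absence of an infinite critical cluster in all dimensions,
  see the reduction in \cite{koz:nit24} and the account of the proof
  of the required inequality in \cite{gou26}.
\end{example}

\begin{example}[Crossings of a rectangle]
  Let $T$ be the left-to-right passage time in a self-dual rectangle
  of $\Z^2$, where the weights equal $0$ or $1$ with equal
  probabilities. Then $\Prob{T=0}=1/2$, and $T$ counts the disjoint
  closed dual crossings. By Corollary~\ref{cor:poisson}, this number
  is stochastically dominated by $N_{\log2}$, whatever the size of the
  rectangle.
\end{example}

\begin{example}[Flooding times]
  On a finite connected graph with independent edge or site weights
  from $[0,1]$, let $T$ be the time at which at least $j$ vertices
  have been reached from a given source, where $1\leq j\leq|V|$. This
  is \eqref{eq:T} for the capacity $\phi(C)=\ind_{|V\setminus C|<j}$.
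  Therefore, \eqref{eq:main} holds for every $j$, and in particular
  for the time needed to reach all vertices.
\end{example}

\begin{example}[Boolean model]
  Consider a Poisson process of open balls in $\R^d$ with radii at
  most $b/2$ and a locally finite intensity measure. Let $c(u,v)=0$ if
  $u$ and $v$ lie in a common ball, and $c(u,v)=\|u-v\|$ otherwise.
  The travel time $T$ between $x$ and $y$ is the infimum of
  $\sum c(u_{j-1},u_j)$ over all finite chains from $x$ to $y$, cf.\
  \cite{gou:th17}.

  Partition $\R^d$ into cubes of diameter $\eps$, and let $V$ be a
  finite set containing $x$ and $y$. For each cube $Q$, form a bundle
  from all ordered pairs of distinct points of $V$ that are within
  distance $b/2$ of $Q$. The weight of a pair is zero if both points
  lie in one ball of the process with centre in $Q$, and is their
  distance otherwise. In addition, let each pair of points at distance
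  at most $b$ be a bundle of its own, weighted by this distance. After
  division by $b+\eps$, the weights satisfy (N1) and (N2).

  As $V$ increases to a dense set, the passage time from $x$ to $y$
  decreases to $T$, since any chain can be subdivided and slightly
  perturbed so as to use only points of this set. Applying
  Theorem~\ref{thr:main} and letting $\eps\downarrow0$, we obtain
  \begin{align*}
    \log\E e^{\theta T}\leq\frac{e^{\theta b}-1}{b}\,\E T,\qquad
    \theta\in\R .
  \end{align*}
  In particular, $\Var T\leq b\,\E T$ at every intensity, including
  the critical one.
\end{example}

\end{document}
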